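\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\conv}{conv}

\title{On lifting for the Cayley polytope of Stanley's triangulation:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Cayley polytope of a triangulation models the choice of one cell by indicator variables. For Stanley's triangulation of the order polytope of a poset $P$, Qu and Lee proved that big-M lifting of the facets of the cells produces all vertical facets of the Cayley polytope exactly when $P$ is a chain together with one further element, and they gave four more equivalent conditions. Their proof depends on two theorems of Early, K\"uhne, and Monin about Minkowski sums of alcoved polytopes. We give a short, self-contained proof of the full equivalence. If $P$ is a chain plus one element, the cells lie in a prism, and each facet normal is identified by comparing its values at the vertices of the base. Otherwise, sorting $P$ by levels exhibits a missing facet explicitly.
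\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\Delta_0,\ldots,\Delta_n\subset\R^d$ be full-dimensional polytopes. Attach to $\Delta_0$ the label $\e_0:=\mathbf 0\in\R^n$, and to each other $\Delta_k$ the unit vector $\e_k\in\R^n$. The convex hull of the labeled polytopes,
\[
\D:=\conv\bigl(\textstyle\bigcup_{k=0}^n(\Delta_k\times\{\e_k\})\bigr)\subset\R^{d}\times\R^n,
\]
is their \emph{Cayley polytope} (see \cite{HRS}). We denote its points by $(x,z)$, and we call a facet \emph{vertical} if its inequality involves $x$.

In mixed-integer optimization, an inequality description of $\D$ is a strongest possible formulation, in the variables $(x,z)$, of the disjunction $x\in\bigcup_k\Delta_k$ (see \cite{Vielma}). An inexpensive source of inequalities is \emph{full optimal big-M lifting}, which extends an inequality for one $\Delta_k$ to $\D$ by giving the indicator variables their best coefficients. Qu and Lee \cite{QLlifting} showed that lifting the facets of the $\Delta_k$ yields every vertical facet when $d\leq2$, and also when the $\Delta_k$ are axis-parallel boxes.

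Piecewise-linear modeling leads to the case in which the $\Delta_k$ form a triangulation (see \cite{LW}). In \cite{QL}, Qu and Lee considered Stanley's triangulation \cite{Stanley} of the order polytope of a poset $P$. Their main theorem \cite[Theorem~3.6]{QL} is an equivalence of six conditions; in particular, lifting facets suffices exactly when $P$ is a chain plus one element. The geometric core of their proof is supplied by two results of Early, K\"uhne, and Monin. One says that a Minkowski sum of alcoved polytopes is alcoved once all pairwise sums are \cite[Theorem~A]{EKM}. The other classifies the pairs of full-dimensional alcoved simplices with alcoved sum by three forbidden cyclic patterns \cite[Theorem~5.5]{EKM}. We know of no other proof; the companion paper \cite{QLstair} quotes the theorem from \cite{QL}.

\smallskip
\noindent\emph{Contributions.}
We prove the equivalence of all six conditions (Theorem~\ref{thm:main}) from elementary facts about faces of polytopes. Neither theorem of \cite{EKM} is used or reproved. We also do not need the passage to induced subposets, the case analysis of incomparable pairs, or the list of facet normals of alcoved type in \cite[Lemmas~2.1, 2.3, and~3.4]{QL}. Two direct arguments take their place. For a chain plus one element, Lemma~\ref{lem:prism} treats all simplices at once and finds, for each facet normal of their sum, a simplex having that normal. For every other poset, Lemma~\ref{lem:levels} uses Mirsky's partition into levels \cite{Mirsky} to place incomparable elements in consecutive positions, after which a new facet normal can be written down.

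The two patterns in Lemma~\ref{lem:levels} are consecutive versions of those in \cite[Lemma~3.5]{QL}, and the normal is the one that \cite{EKM} associates with an alternating four-cycle. The path, square, and hexagon that we use in the linear extension graph are also those of \cite{QL}. Lemmas~\ref{lem:swap} and~\ref{lem:test} are standard, and Proposition~\ref{prop:cayley} is the Cayley trick in the form of \cite[Proposition~3.1]{QL}; we include brief proofs of all three. The coefficient bounds of \cite[Section~4]{QL} are separate results, which we do not treat.

\smallskip
\noindent\emph{Outline.}
Section~\ref{sec:prelim} contains the definitions and the two standard lemmas. Section~\ref{sec:vertical} passes from $\D$ to a Minkowski sum, gives the two direct arguments, and deduces the theorem.

\smallskip
\noindent\emph{Notation.}
Throughout, $d\geq1$, $[d]:=\{1,\ldots,d\}$, and $N_0:=\{0,\ldots,n\}$. Unit vectors in any dimension are written $\e_i$. Alongside the coordinates $x_1,\ldots,x_d$ of $x\in\R^d$, we use the two constants
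\[
x_0:=0,\qquad x_{d+1}:=1.
\]

\section{Preliminaries}\label{sec:prelim}

\subsection{Linear extensions and their simplices}\label{subsec:order}
Let $P$ be a poset on $V:=[d]$, with strict order $\prec$. A \emph{linear extension} is a listing $\sigma=(\sigma_1,\ldots,\sigma_d)$ of $V$ in which $i$ comes before $j$ whenever $i\prec j$. We pad it with $\sigma_0:=0$ and $\sigma_{d+1}:=d+1$, and we call the affine functions
\[
x_{\sigma_{r+1}}-x_{\sigma_r},\qquad 0\leq r\leq d,
\]
the \emph{gaps} of $\sigma$. They are the barycentric coordinates of the $d$-simplex
\[
\Delta_\sigma:=\{x\in\R^d:\ 0\leq x_{\sigma_1}\leq\cdots\leq x_{\sigma_d}\leq1\}.
\]
Thus the facets of $\Delta_\sigma$ are obtained by setting one gap to zero. Its vertices are the indicator vectors of the $d+1$ suffixes of $(\sigma_1,\ldots,\sigma_d)$, the empty suffix included.

Let $\sigma^0,\ldots,\sigma^n$ be the linear extensions of $P$. From now on $\Delta_k:=\Delta_{\sigma^k}$. These are the cells of \emph{Stanley's triangulation} \cite{Stanley}, $\D$ is their Cayley polytope, and $M(P):=\Delta_0+\cdots+\Delta_n$ is their Minkowski sum. The graph $G(P)$ has the linear extensions as vertices, with $\sigma$ and $\tau$ adjacent if $\dim(\Delta_\sigma\cap\Delta_\tau)=d-1$.

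\begin{lemma}\label{lem:swap}
Two linear extensions are adjacent in $G(P)$ exactly when they differ by a swap of two consecutive entries.
\end{lemma}

\begin{proof}
If $\sigma$ and $\tau$ differ by a swap of consecutive entries $a,b$, then $\Delta_\sigma\cap\Delta_\tau$ is the facet $x_a=x_b$ of $\Delta_\sigma$. Conversely, every pair $\{a,b\}$ that $\sigma$ and $\tau$ order oppositely forces $x_a=x_b$ on $\Delta_\sigma\cap\Delta_\tau$. Different pairs give different hyperplanes, so adjacent $\sigma,\tau$ have exactly one such pair. Its members are consecutive, since an entry between them would form a second such pair with one of them.
\end{proof}

\subsection{Facet normals and alcoved polytopes}\label{subsec:normals}
For a full-dimensional polytope $K\subset\R^d$ and $\alpha\in\R^d$, let $F_K(\alpha)$ be the face of $K$ on which $\alpha^\top x$ is largest. We call $\alpha$ a \emph{facet normal} of $K$ if this face has dimension $d-1$. The polytope $K$ is \emph{alcoved} if, up to positive scaling, all its facet normals have the form $\pm\e_i$ or $\e_i-\e_j$ (see \cite{LP,EKM}). Each $\Delta_k$ is alcoved, as its gaps show. Two alcoved polytopes with an alcoved sum are called \emph{compatible}.

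\begin{lemma}\label{lem:test}
Let $K=K_1+\cdots+K_r$ be a sum of full-dimensional polytopes in $\R^d$. A vector $\alpha\neq0$ is a facet normal of $K$ if and only if every $\gamma\in\R^d$ for which $\gamma^\top x$ is constant on each face $F_{K_i}(\alpha)$ is a multiple of $\alpha$. In particular, a facet normal of the sum of some of the $K_i$ is a facet normal of $K$.
\end{lemma}

\begin{proof}
A linear function is maximized over $K$ by maximizing it over each summand, so $F_K(\alpha)=\sum_iF_{K_i}(\alpha)$. Hence the vectors $\gamma$ in question are those for which $\gamma^\top x$ is constant on $F_K(\alpha)$. They form a space of dimension $d-\dim F_K(\alpha)$ that contains $\alpha$. Adding summands can only shrink this space.
\end{proof}

\section{Vertical facets and lifting}\label{sec:vertical}
We first translate the question about $\D$ into one about $M(P)$, and then answer it.

\subsection{From the Cayley polytope to the Minkowski sum}\label{subsec:cayley}
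Put $z_0:=1-z_1-\cdots-z_n$. On $\Delta_k\times\{\e_k\}$ we then have $z_k=1$ and $z_j=0$ for all other $j\in N_0$. If $\alpha^\top x\leq\beta$ is valid for $\Delta_k$, its \emph{full optimal big-M lifting} \cite{QLlifting} is
\[
\alpha^\top x+\sum_{j\in N_0\setminus\{k\}}M_jz_j\leq\beta,
\qquad\text{where } M_j:=\min_{x\in\Delta_j}(\beta-\alpha^\top x).
\]
With $h_k(\alpha):=\max_{x\in\Delta_k}\alpha^\top x$, consider the inequality
\begin{equation}\tag{$F_\alpha$}\label{eq:F}
\alpha^\top x\leq\sum_{k\in N_0}h_k(\alpha)z_k.
\end{equation}

\begin{proposition}\label{prop:cayley}
The polytope $\D$ is full dimensional, and the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For each $k$, the full optimal big-M lifting of the inequality $\alpha^\top x\leq h_k(\alpha)$ for $\Delta_k$ is \eqref{eq:F}.
\item The vertical facets of $\D$ are exactly the faces described by \eqref{eq:F} with $\alpha$ a facet normal of $M(P)$.
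\end{enumerate}
\end{proposition}

\begin{proof}
Every affine function of $(x,z)$ can be written uniquely as $\gamma^\top x-\sum_{k\in N_0}\beta_kz_k$, and it restricts to $\gamma^\top x-\beta_k$ on $\Delta_k\times\{\e_k\}$. As the $\Delta_k$ are full dimensional, only the zero function vanishes on $\D$, so $\D$ is full dimensional.

(a) Substitute $M_j=h_k(\alpha)-h_j(\alpha)$ and use $\sum_{j\in N_0}z_j=1$.

(b) An inequality $\alpha^\top x\leq\sum_k\beta_kz_k$ is valid for $\D$ exactly when $\beta_k\geq h_k(\alpha)$ for all $k$. Since all $z_k\geq0$ on $\D$, its face then lies in the face described by \eqref{eq:F}, which is proper if $\alpha\neq0$. So every vertical facet is described by \eqref{eq:F} for some $\alpha\neq0$.

For any $\alpha\neq0$, the face described by \eqref{eq:F} is the convex hull of the sets $F_{\Delta_k}(\alpha)\times\{\e_k\}$. The affine functions vanishing on it therefore correspond to the vectors $\gamma$ for which $\gamma^\top x$ is constant on each $F_{\Delta_k}(\alpha)$, the constants being the $\beta_k$. The face is a facet exactly when these functions form a one-dimensional space. By Lemma~\ref{lem:test}, this means that $\alpha$ is a facet normal of $M(P)$.
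\end{proof}

\subsection{When lifting suffices}\label{subsec:main}
The theorem follows from two lemmas, one for each side of the dichotomy.

\begin{lemma}\label{lem:prism}
Suppose that $V\setminus\{y\}$ is a chain for some $y\in V$. Then $G(P)$ is a path, and each facet normal of $M(P)$ is a facet normal of one of the $\Delta_k$.
\end{lemma}

\begin{proof}
Let the chain be $c_1\prec\cdots\prec c_{d-1}$, and put $c_0:=0$ and $c_d:=d+1$. A linear extension inserts $y$ after the last chain element below it and before the first one above it. So, for some $0\leq p\leq q\leq d-1$, the linear extensions are
\[
\tau^t:=(c_1,\ldots,c_t,y,c_{t+1},\ldots,c_{d-1}),\qquad p\leq t\leq q.
\]
By Lemma~\ref{lem:swap}, $G(P)$ is a path. If $p=q$, then $M(P)=\Delta_0$ and we are done, so let $p<q$.

Let $\alpha$ be a facet normal of $M(P)$. The reflection $x\mapsto(1,\ldots,1)-x$ carries the simplices of $P$ to those of the dual poset and negates all normals, so we may assume that $\alpha_y\geq0$. For $p\leq t\leq q$, write $F_t$ for the face of $\Delta_{\tau^t}$ on which $\alpha^\top x$ is largest. It suffices to find $s\in\{p,\ldots,q\}$ and a gap $g$ of $\tau^s$ such that
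\begin{equation}\label{eq:goal}
g\text{ is constant on each }F_t,\quad\text{and}\quad g=0\text{ on }F_s.
\end{equation}
Indeed, the linear part of $g$ is then a nonzero multiple of $\alpha^\top x$ by Lemma~\ref{lem:test}. So $\alpha^\top x$ is constant on the facet $g=0$ of $\Delta_{\tau^s}$. This facet contains $F_s$, and hence equals $F_s$.

For $0\leq i\leq d-1$, let $u_i:=\e_{c_{i+1}}+\cdots+\e_{c_{d-1}}$. We call $u_i$ the \emph{lower} vertex and $u_i+\e_y$ the \emph{upper} vertex of \emph{index} $i$; these $2d$ points are the vertices of a prism. At both vertices of index $i$, we have $x_{c_j}=0$ for $0\leq j\leq i$ and $x_{c_j}=1$ for $i<j\leq d$. Reading off the suffixes of $\tau^t$, we see that
\begin{center}
$\Delta_{\tau^t}$ has the upper vertices of index $\leq t$ and the lower vertices of index $\geq t$.
\end{center}
Let $\mu:=\max_i\alpha^\top u_i$, and call $i$ \emph{optimal} if $\alpha^\top u_i=\mu$. Each $\Delta_{\tau^t}$ has a vertex of every index, and $\alpha_y\geq0$, so $\alpha^\top x\geq\mu$ on $F_t$.

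\smallskip
\noindent\emph{Case $\alpha_y=0$.} All vertices of all $F_t$ have optimal indices. Since $\alpha\neq0$, some index $i$ is not optimal, and then $g:=x_{c_{i+1}}-x_{c_i}$ vanishes on every $F_t$. As $p<q$, we can choose $s\neq i$, and $g$ is a gap of $\tau^s$.

\smallskip
\noindent\emph{Case $\alpha_y>0$.} Let $\lambda$ be the least optimal index.
\begin{enumerate}[label=(\roman*)]
\item If $t<\lambda$, the upper vertices of $F_t$ have index $<\lambda$. Its lower vertices have optimal indices, which are $\geq\lambda$.
\item If $t\geq\lambda$, then $\Delta_{\tau^t}$ contains $u_\lambda+\e_y$, so $\alpha^\top x=\mu+\alpha_y$ on $F_t$. Hence $F_t$ has only upper vertices, and their indices are optimal, so $\geq\lambda$.
\end{enumerate}
If $p<\lambda\leq q$, take $s:=\lambda-1$ and $g:=x_{c_\lambda}-x_y$. Then $g=0$ on $F_t$ in (i), and $g=-1$ on $F_t$ in (ii). If $\lambda\leq p$ or $\lambda>q$, take $s:=q$ and $g:=x_{c_{q+1}}-x_y$. Now only (ii) or only (i) occurs, so in every $F_t$ the upper vertices have index $\leq q$ and the lower vertices, if any, have index $>q$. Thus $g=0$ on every $F_t$. Either way, \eqref{eq:goal} holds.
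\end{proof}

\begin{lemma}\label{lem:levels}
Suppose that $V\setminus\{y\}$ is a chain for no $y\in V$. Then $G(P)$ has a cycle, and there are distinct linear extensions $\sigma,\tau$ such that $\Delta_\sigma+\Delta_\tau$ is not alcoved.
\end{lemma}

\begin{proof}
Let the \emph{level} of $v\in V$ be the largest size of a chain with top element $v$. Levels increase strictly along $\prec$, so every listing of $V$ by nondecreasing level is a linear extension. By hypothesis, the $d$ elements occupy at most $d-2$ levels. Hence (I) some level contains three elements $a,b,a'$, or (II) some level contains two elements $a,b$ and a higher level contains two elements $a',b'$. Accordingly, there are linear extensions
\[
\begin{array}{rll}
\text{(I)}&\sigma=(\ldots,a,b,a',b',\ldots),&\tau=(\ldots,a',b,a,b',\ldots),\\[3pt]
\text{(II)}&\sigma=(\ldots,a,b,\ldots,a',b',\ldots),\quad&\tau=(\ldots,b,a,\ldots,b',a',\ldots),
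\end{array}
\]
that agree in the positions not shown. In (I), $b'$ is simply the next entry, possibly the padding entry $d+1$. By Lemma~\ref{lem:swap}, permuting $a,b,a'$ in (I) gives a hexagon in $G(P)$, and swapping the two pairs independently in (II) gives a square.

In both cases, let $\alpha$ be the coefficient vector of the affine function
\[
f:=(x_a-x_b)+(x_{a'}-x_{b'})=(x_{a'}-x_b)+(x_a-x_{b'}).
\]
By the first expression, $-f$ is the sum of two gaps of $\sigma$. So $F_{\Delta_\sigma}(\alpha)$ is the $(d-2)$-dimensional face on which both vanish; in particular, $x_a-x_b=0$ there.

By the second expression, on $\Delta_\tau$ we have $f\leq0+0$ in (I) and $f\leq1+0$ in (II). In each case the bound is attained at the two vertices given by the suffixes of $\tau$ that begin at $a$ and at $a'$. At these vertices, $x_a-x_b$ equals $1$ and $0$, respectively. So $F_{\Delta_\tau}(\alpha)$ contains a segment that is not parallel to $F_{\Delta_\sigma}(\alpha)$, and the face $F_{\Delta_\sigma}(\alpha)+F_{\Delta_\tau}(\alpha)$ of $\Delta_\sigma+\Delta_\tau$ has dimension $d-1$. Its normal $\alpha$ has at least three nonzero entries, so $\Delta_\sigma+\Delta_\tau$ is not alcoved.
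\end{proof}

\begin{theorem}[Qu and Lee {\cite[Theorem~3.6]{QL}}]\label{thm:main}
For every poset $P$ on $V=[d]$, the following six conditions are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Each vertical facet of $\D$ is obtained by full optimal big-M lifting from a facet-describing inequality of one of the $\Delta_k$.
\item Each facet normal of $M(P)$ is a facet normal of one of the $\Delta_k$.
\item The sum $M(P)$ is alcoved.
\item Any two distinct simplices $\Delta_j,\Delta_k$ are compatible.
\item There is no cycle in $G(P)$.
\item For some $y\in V$, the set $V\setminus\{y\}$ is a chain.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{$(1)\Leftrightarrow(2)$.} By Proposition~\ref{prop:cayley}, the vertical facets are described by \eqref{eq:F} as $\alpha$ runs over the facet normals of $M(P)$, and the liftings in (1) are the inequalities \eqref{eq:F} as $\alpha$ runs over the facet normals of the $\Delta_k$. Since $\D$ is full dimensional, a facet determines its inequality, and hence $\alpha$, up to a positive factor. This gives the equivalence.

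\smallskip
\noindent\emph{$(2)\Rightarrow(3)\Rightarrow(4)$.} The first implication holds because each $\Delta_k$ is alcoved. The second holds because every facet normal of $\Delta_j+\Delta_k$ is one of $M(P)$, by Lemma~\ref{lem:test}.

\smallskip
\noindent\emph{$(4)\Rightarrow(6)$ and $(5)\Rightarrow(6)$.} This is the contrapositive of Lemma~\ref{lem:levels}.

\smallskip
\noindent\emph{$(6)\Rightarrow(2)$ and $(6)\Rightarrow(5)$.} This is Lemma~\ref{lem:prism}.
\end{proof}

When (6) fails, the proof names a facet that lifting misses: the one described by \eqref{eq:F} for the vector $\alpha$ of Lemma~\ref{lem:levels}. This inequality has three or four nonzero $x$-coefficients, each equal to $\pm1$.

\begin{example}
Let $P$ be the poset on $[4]$ whose only relations place $1$ and $2$ below both $3$ and $4$. Its linear extensions are $\sigma^0=(1,2,3,4)$, $\sigma^1=(2,1,3,4)$, $\sigma^2=(1,2,4,3)$, and $\sigma^3=(2,1,4,3)$. Case (II) of Lemma~\ref{lem:levels}, with $\sigma=\sigma^0$ and $\tau=\sigma^3$, gives $\alpha=(1,-1,1,-1)$. The largest suffix sums of $\alpha$ along the four linear extensions are $0,1,1,1$. Hence
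\[
x_1-x_2+x_3-x_4\leq z_1+z_2+z_3
\]
describes a facet of $\D$ that is not lifted from a facet of any of the four simplices.
\end{example}

\begin{thebibliography}{99}

\bibitem{EKM}
N.~Early, L.~K\"uhne, and L.~Monin, \emph{When alcoved polytopes add}, arXiv:2501.17249, 2025.

\bibitem{HRS}
B.~Huber, J.~Rambau, and F.~Santos, \emph{The Cayley trick, lifting subdivisions and the Bohne--Dress theorem on zonotopal tilings}, J. Eur. Math. Soc., 2 (2000), pp.~179--198.

\bibitem{LP}
T.~Lam and A.~Postnikov, \emph{Alcoved polytopes, I}, Discrete Comput. Geom., 38 (2007), pp.~453--478.

\bibitem{LW}
J.~Lee and D.~Wilson, \emph{Polyhedral methods for piecewise-linear functions I: the lambda method}, Discrete Appl. Math., 108 (2001), pp.~269--285.

\bibitem{Mirsky}
L.~Mirsky, \emph{A dual of Dilworth's decomposition theorem}, Amer. Math. Monthly, 78 (1971), pp.~876--877.

\bibitem{QLlifting}
Y.~Qu and J.~Lee, \emph{On disjunction convex hulls by lifting}, arXiv:2407.15244, 2024.

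\bibitem{QL}
Y.~Qu and J.~Lee, \emph{On the facets of the Cayley polytope of Stanley's triangulation}, arXiv:2610.35668, 2026.

\bibitem{QLstair}
Y.~Qu and J.~Lee, \emph{Facet normals of Minkowski sums of staircase simplices}, arXiv:2610.35689, 2026.

\bibitem{Stanley}
R.~P. Stanley, \emph{Two poset polytopes}, Discrete Comput. Geom., 1 (1986), pp.~9--23.

\bibitem{Vielma}
J.~P. Vielma, \emph{Small and strong formulations for unions of convex sets from the Cayley embedding}, Math. Program., 177 (2019), pp.~21--53.

\end{thebibliography}

\end{document}
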